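\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\epsilon}{\varepsilon}

\title{Talagrand inequalities without logarithmic Sobolev inequalities on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which measures on a Carnot group satisfy the $p$--Talagrand inequality for the Carnot--Carath\'eodory distance. For potentials with bounded horizontal Hessian we give a pointwise necessary and sufficient condition for the quadratic inequality. On every group of step $r\ge2$ we prove that $e^{-N^p}$ satisfies the $p$--Talagrand inequality for all homogeneous gauges $N$ of H\"older class $\alpha\in[0,2]$ if and only if $p\ge 2r-\alpha$. In step two this covers all smooth gauges and all $p\ge 2$, although the logarithmic Sobolev inequality fails for every smooth homogeneous norm.
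\end{abstract}

\section{Introduction}

The aim of this paper is to decide when a probability measure on a Carnot group satisfies a Talagrand inequality. The usual way to such an inequality, found by Otto and Villani \cite{OV}, starts from a logarithmic Sobolev inequality. The Hamilton--Jacobi proof of this implication, due to Bobkov, Gentil and Ledoux \cite{BGL}, was carried over to geodesic spaces by Lott and Villani \cite{LV}, and to conjugate exponents $p\ge2$, $q\le2$ by Balogh, Engoulatov, Hunziker and Maasalo \cite{BEHM}; see also \cite{GRS}. Using a result from \cite{IP}, the authors of \cite{BEHM} deduced the $p$--Talagrand inequality for the density $e^{-\beta d^p}$ on the Heisenberg group, where $d$ is the Carnot--Carath\'eodory distance from the origin. They proved the converse implication under displacement convexity of the entropy, and asked which measures on Carnot--Carath\'eodory spaces satisfy a logarithmic Sobolev inequality.

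For the most common examples this route is closed. Hebisch and Zegarli\'nski \cite[Section 6]{HZ} showed that if $N$ is a smooth homogeneous norm on a non-abelian Carnot group, then $e^{-N^p}$ satisfies no $q$--logarithmic Sobolev inequality. Later work on these measures has concerned Poincar\'e and other weaker inequalities for particular norms; see \cite{In,BZ}. Cattiaux and Guillin \cite{CG} found a measure on the line which satisfies the Talagrand but not the logarithmic Sobolev inequality, and Gozlan \cite{Go2} gave an explicit characterization of the Talagrand inequality on the line. In general spaces it is equivalent to dimension-free concentration \cite{Go1} and to a restricted logarithmic Sobolev inequality \cite{GRS}, but these conditions cannot be read off from a potential.

We show that the Talagrand inequality holds far beyond the range of the logarithmic Sobolev inequality, and we determine how far. To summarize the results, write $p$-$T$ for the $p$--Talagrand inequality and $LSI$ for the quadratic logarithmic Sobolev inequality. For a density $e^{-V}$ with bounded horizontal Hessian on any Carnot group, including $\R^n$, we prove that
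\begin{equation}\label{diagram}
\begin{array}{ccl}
LSI&\Longleftrightarrow& |\nabla V(x)|\ge c\,d(x)\quad\text{for large } d(x)\\[2pt]
\Downarrow&&\\[2pt]
2\text{-}T&\Longleftrightarrow&\displaystyle\min_{B(x,M\ell)}V\le V(x)-\ell^2\quad\text{for }1\le \ell\le d(x)/M,
\end{array}
\end{equation}
where $c,M>0$ are some constants. The new statement is the second line: the potential must descend quadratically at every scale, but its gradient is allowed to vanish. For densities $e^{-N^p}$, with $N$ a homogeneous gauge on a group of step $r\ge 2$, we prove that
\begin{equation}\label{diagram2}
p\text{-}T\ \text{ holds for every $N$ of class $\alpha$}\quad\Longleftrightarrow\quad p\ge 2r-\alpha .
\end{equation}
The critical exponent is thus $2r$ for measurable gauges and $2r-1$ for homogeneous norms. For smooth gauges $p\ge 2r-2$ suffices, and this is optimal on filiform groups. As far as we know, the $p$--Talagrand inequality for $e^{-N^p}$ was not known for any smooth norm on a non-abelian Carnot group.

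Section~\ref{defs} collects the notation and two auxiliary theorems. In Section~\ref{s-char} we show that on a doubling geodesic space with a local Poincar\'e inequality the Talagrand inequality is a property of the measures of balls, and we derive \eqref{diagram}. Section~\ref{s-hom} is devoted to \eqref{diagram2}. The auxiliary theorems are proved in Section~\ref{proofs}. The last section contains examples and open questions.

\section{Preliminaries, the growth of sets}\label{defs}

\subsection{The Talagrand inequality and the infimum convolution}

Let $(X,d)$ be a proper geodesic space and $\mu$ a Borel probability measure with full support. Balls are closed, $A^\ell=\{x: d(x,A)\le\ell\}$, and $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. Throughout, $p\ge2$ and $1/p+1/q=1$. The letters $c,C$ denote positive constants which may depend on the space, the measure and $p$, and may change from line to line.

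\begin{defn}
The measure $\mu$ satisfies the \emph{$p$--Talagrand inequality} if there is $K>0$ such that for every probability measure $\nu\ll\mu$
\begin{equation}\label{T}
\inf_\pi\int \frac{d(x,y)^p}{p}\,d\pi(x,y)\le\frac1K\int\log\frac{d\nu}{d\mu}\,d\nu,
\end{equation}
where $\pi$ runs over the couplings of $\nu$ and $\mu$.
\end{defn}

Let $Qf(x)=\inf_y[f(y)+d(x,y)^p/p]$. By the duality of Bobkov and G\"otze \cite{BG} (see \cite[Section 4.2]{BEHM}), \eqref{T} is equivalent to
\begin{equation}\label{dual}
\int e^{KQf}\,d\mu\le e^{K\int f\,d\mu}\qquad\text{for all bounded continuous }f.
\end{equation}

The following theorem is proved in Section~\ref{proofs}. Part (i) transplants an argument of Lata{\l}a and Wojtaszczyk \cite[Section 2.2]{LW} to metric spaces. Part (ii) is a variant of Marton's argument \cite{Mar}, and (iii) is a linearization in the spirit of \cite{BGL}.

\begin{thm}\label{growth}
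Put $\sigma(t)=\min\{t^2,t\}^{1/p}$.
\begin{enumerate}
\item[(i)] Suppose that there are $C_0,c_0>0$ and $t_0\ge1$ such that
\begin{equation}\label{G}
\mu\big(A^{C_0\sigma(t)}\big)\ge\min\big\{e^{c_0t}\mu(A),\tfrac12\big\}
\end{equation}
for all non-empty Borel sets $A$ and all $t\in(0,1]\cup[t_0,\infty)$. Then $\mu$ satisfies the $p$--Talagrand inequality.
\item[(ii)] If \eqref{T} holds, then $\mu(A^\ell)\ge\min\{\frac13e^{K\ell^p/(3p)}\mu(A),\frac12\}$ for all Borel sets $A$ and all $\ell>0$.
\item[(iii)] If \eqref{T} holds, then there are $\eta,C>0$ such that
\[
\int f^2\,d\mu\le C\int(f-Qf)\,d\mu
\]
for every continuous $f\colon X\to[0,1]$ with $\mu(f>0)\le\eta$.
\end{enumerate}
\end{thm}

We shall twice use the following observation. If $\mu(B_0)\ge 3/4$ and $\mu(f=0)\ge1/2$, then $|b|/4\le\int_{B_0}|f-b|\,d\mu$ for every $b\in\R$, and therefore
\begin{equation}\label{centre}
\int_{B_0}|f|\,d\mu\le 5\inf_{b\in\R}\int_{B_0}|f-b|\,d\mu .
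\end{equation}

\subsection{Carnot groups}

Let $G$ be a Carnot group of step $r$. We identify it with its Lie algebra $\g_1\oplus\dots\oplus\g_r$ and write $x=x_1+\dots+x_r$. Each layer carries a Euclidean norm $|\cdot|$, and elements of the Lie algebra act on functions as left-invariant vector fields. We denote by $\delta_t$ the dilations, by $m$ the Haar measure, by $D$ the homogeneous dimension and by $\nabla$ the horizontal gradient. The Carnot--Carath\'eodory distance is $d$, and $d(x)=d(0,x)$.

We use the following standard facts; see \cite{FS} and \cite[Section 11]{HK}. We have $|x_1|\le d(x)$, and $d(x)$ is comparable to $\max_j|x_j|^{1/j}$. For Lipschitz functions $\lip f=|\nabla f|$ almost everywhere. A function which is smooth away from the origin and homogeneous of degree $s\in(0,1]$ is $s$--H\"older with respect to $d$. Finally, Jerison's inequality \cite{Je} states that for every ball $B$ of radius $R$
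\begin{equation}\label{Jer}
\inf_{b\in\R}\int_B|f-b|\,dm\le CR\int_B|\nabla f|\,dm .
\end{equation}

The next theorem is also proved in Section~\ref{proofs}. The point of (ii) is that the constants do not depend on the slope $\xi$.

\begin{thm}\label{local}
There are constants $C,\Lambda\ge1$, depending only on $G$, with the following properties.
\begin{enumerate}
\item[(i)] $d(x,\delta_\lambda x)\le C\,d(x)(1-\lambda)^{1/r}$ for all $x\in G$ and $0\le\lambda\le1$.
\item[(ii)] Let $x\in G$, $w>0$, $\xi\in\g_1$, and let $V$ be a Borel function such that
\[
|V(xh)-V(x)-\langle\xi,h_1\rangle|\le a\qquad\text{for }d(h)\le\Lambda w.
\]
Then for every Lipschitz function $f$
\[
\inf_{b\in\R}\int_{B(x,w)}|f-b|\,e^{-V}dm\le Ce^{2a}w\int_{B(x,\Lambda w)}|\nabla f|\,e^{-V}dm .
\]
\end{enumerate}
\end{thm}

\section{A characterization of the Talagrand inequality}\label{s-char}

\subsection{Talagrand inequality and the growth of balls}

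Recall that $X$ is doubling if every ball can be covered by a bounded number of balls of half the radius. Then the balls of radius $M\ell$ centred at the points of an $\ell$--separated set have bounded overlap, with a bound depending on $M$ but not on $\ell$. We do not assume that $\mu$ is a doubling measure, since this would force $X$ to be bounded.

We say that $\mu$ satisfies a \emph{local Poincar\'e inequality} if for every $R>0$ there are $C_R$ and $\Lambda_R$ such that for all $x\in X$ and all Lipschitz $f$
\begin{equation}\label{LP}
\inf_{b\in\R}\int_{B(x,R)}|f-b|\,d\mu\le C_R\int_{B(x,\Lambda_R)}\lip f\,d\mu .
\end{equation}

\begin{thm}\label{balls}
Suppose that $X$ is doubling and that $\mu$ satisfies a local Poincar\'e inequality. Then $\mu$ satisfies the $p$--Talagrand inequality if and only if there is $M\ge1$ such that
\begin{equation}\label{B}
\mu(B(x,M\ell))\ge\min\big\{e^{\ell^p}\mu(B(x,\ell)),\tfrac12\big\}\qquad\text{for all }x\in X,\ \ell\ge1 .
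\end{equation}
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{growth}~(ii), applied to the $(M-1)\ell$--neighbourhood of $A=B(x,\ell)$ with $M$ large.

Assume \eqref{B}, and let $n_0$ be the overlap bound corresponding to $M$. We verify \eqref{G}. Let $\ell\ge1$ and $\mu(A^{M\ell})<1/2$, and let $\{x_i\}$ be a maximal $\ell$--separated subset of $A$. Then
\[
n_0\,\mu(A^{M\ell})\ge\sum_i\mu(B(x_i,M\ell))\ge e^{\ell^p}\sum_i\mu(B(x_i,\ell))\ge e^{\ell^p}\mu(A).
\]
This gives \eqref{G} for all large $t=\ell^p$.

For small $t$ we first show that
\begin{equation}\label{Ch}
\int f\,d\mu\le C\int\lip f\,d\mu
\end{equation}
for bounded Lipschitz $f\ge0$ with $\mu(f=0)\ge1/2$. Fix $R\ge1$ with $n_0e^{-R^p}\le1/2$ and a maximal $R$--separated subset $\{x_i\}$ of $X$. Put $B_i=B(x_i,R)$ and $B_i^*=B(x_i,MR)$. The balls $B_i^*$ of measure at least $1/2$ all meet a fixed ball of measure larger than $1/2$. Hence they lie in one ball $B_0$, which we may choose with $\mu(B_0)\ge3/4$. By \eqref{centre} and \eqref{LP} we have $\int_{B_0}f\,d\mu\le C\int\lip f\,d\mu$. For each of the remaining indices let $f_i$ be the mean of $f$ on $B_i^*$. Then \eqref{B} gives
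\[
\int_{B_i}f\,d\mu\le\int_{B_i^*}|f-f_i|\,d\mu+e^{-R^p}\int_{B_i^*}f\,d\mu .
\]
We sum over $i$, using \eqref{LP} and bounded overlap, and obtain $\int f\,d\mu\le C\int\lip f\,d\mu+\frac12\int f\,d\mu$. This proves \eqref{Ch}.

Now let $t\le1$ and $\mu(A^{2t})<1/2$. Applying \eqref{Ch} to $f=\min\{1,(2-d(\cdot,A)/t)_+\}$ we get $\mu(A)\le Ct^{-1}\mu(A^{2t}\setminus A)$. Since $t\le\sigma(t)$, this implies \eqref{G}, and Theorem~\ref{growth}~(i) applies.
\end{proof}

\subsection{Talagrand inequality and the descent of the potential}

We say that a continuous function $V$ on a Carnot group has \emph{bounded horizontal Hessian} if $\nabla V$ exists everywhere and is Lipschitz with respect to $d$. The logarithmic Sobolev inequality is $\Ent_\mu(f^2)\le C\int|\nabla f|^2d\mu$ for compactly supported Lipschitz $f$.

\begin{thm}\label{descent}
Let $\mu=e^{-V}m$ be a probability measure on a Carnot group, where $V$ has bounded horizontal Hessian.
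\begin{enumerate}
\item[(i)] $\mu$ satisfies the $2$--Talagrand inequality if and only if there is $M\ge1$ such that
\begin{equation}\label{D}
\min_{B(x,M\ell)}V\le V(x)-\ell^2\qquad\text{whenever }1\le\ell\le d(x)/M .
\end{equation}
\item[(ii)] $\mu$ satisfies the logarithmic Sobolev inequality if and only if there is $c>0$ such that $|\nabla V(x)|\ge c\,d(x)$ outside a compact set.
\end{enumerate}
\end{thm}

Part (ii) is included for comparison. Its proof follows the method of $U$--bounds from \cite{HZ}.

\begin{proof}
Integration along a geodesic gives $|V(xh)-V(x)-\langle\nabla V(x),h_1\rangle|\le C\,d(h)^2$. Hence \eqref{LP} holds by Theorem~\ref{local}~(ii). The inversion $h\mapsto h^{-1}$ preserves $m$ and the unit ball and changes the sign of $h_1$. Thus $V\le V(x)+C$ on at least half of $B(x,1)$, and for $\ell\ge1$
\begin{equation}\label{mass}
c\,e^{-V(x)}\le\mu(B(x,\ell))\le C\ell^D\exp\Big(-\min_{B(x,\ell)}V\Big).
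\end{equation}
To prove (i) it suffices to show that \eqref{D} is equivalent to \eqref{B} with $p=2$. Fix $R_0$ with $\mu(B(0,R_0))>1/2$. Below, $a\ge1$ is a large constant.

Assume \eqref{D}, and let $y$ minimize $V$ on $B(x,\ell)$. If $d(y)<Ma\ell$, then $B(x,(Ma+1+R_0)\ell)$ contains $B(0,R_0)$. Otherwise there is $z\in B(y,Ma\ell)$ with $V(z)\le V(y)-a^2\ell^2$, and by \eqref{mass}
\[
\mu\big(B(x,(Ma+2)\ell)\big)\ge\mu(B(z,1))\ge c\,\ell^{-D}e^{a^2\ell^2}\mu(B(x,\ell))\ge e^{\ell^2}\mu(B(x,\ell)).
\]
So \eqref{B} holds with a larger constant. Conversely, assume \eqref{B}, and let $\ell\ge1$ and $d(x)>(Ma+R_0)\ell$. Then $B(x,Ma\ell)$ misses $B(0,R_0)$, so its measure is less than $1/2$. By \eqref{B} at the radius $a\ell$ and by \eqref{mass},
\[
C(Ma\ell)^D\exp\Big(-\min_{B(x,Ma\ell)}V\Big)\ge c\,e^{a^2\ell^2-V(x)} .
\]
For $a$ large this gives \eqref{D} with a larger constant, and (i) follows.

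Suppose next that the logarithmic Sobolev inequality holds. By Herbst's argument, $\mu(B(x,1))\le Ce^{-c\,d(x)^2}$. Let $f=(1-d(x,\cdot))_+e^{V/2}$. The integral $\int f^2d\mu$ does not depend on $x$, and $\int|\nabla f|^2d\mu\le C(1+|\nabla V(x)|^2)$. Jensen's inequality gives $\Ent_\mu(f^2)\ge\log(1/\mu(B(x,1)))\int f^2d\mu$. Hence $d(x)^2\le C(1+|\nabla V(x)|^2)$.

Conversely, let $|\nabla V|\ge c\,d$ outside a compact set. Then $V\le C(1+d^2)\le C(1+|\nabla V|^2)$. If $\int f^2d\mu=1$ and $g=fe^{-V/2}$, an integration by parts shows that
\[
\int|\nabla f|^2d\mu=\int\Big(|\nabla g|^2+\big(\tfrac14|\nabla V|^2-\tfrac12\Delta V\big)g^2\Big)dm,
\]
where the sub-Laplacian $\Delta V$ is bounded. The Haar measure satisfies $\int g^2\log g^2dm\le\int|\nabla g|^2dm+C$, a consequence of the Sobolev inequality \cite{VSC}. Therefore
\[
\Ent_\mu(f^2)=\int(\log g^2+V)g^2dm\le C\int|\nabla f|^2d\mu+C .
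\]
By Rothaus' lemma \cite[Section 5.1]{BaGL} the additive constant can be removed if $\mu$ has a spectral gap. If $M$ is large and $1\le\ell\le d(x)/M$, a horizontal curve of steepest descent of length $\ell$ starting at $x$ lowers $V$ by at least $c\,d(x)\ell/2\ge\ell^2$. Thus \eqref{D} holds, and hence so does \eqref{Ch}. Applying \eqref{Ch} to the squares of the positive and negative parts of a function with median zero gives the spectral gap.
\end{proof}

For smooth homogeneous potentials, \eqref{D} is a condition on two derivatives.

\begin{cor}\label{jets}
Let $V$ be homogeneous of degree two, and positive and smooth away from the origin. The probability measure proportional to $e^{-V}m$ satisfies the $2$--Talagrand inequality if and only if at every $x\ne0$ either $YV(x)\neq0$ for some $Y\in\g_1\oplus\g_2$, or $Y^2V(x)<0$ for some $Y\in\g_1$.
\end{cor}

\begin{proof}
The components of $\nabla V$ are homogeneous of degree one, so Theorem~\ref{descent} applies. By scaling, \eqref{D} means that
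\begin{equation}\label{D'}
\min_{B(x,M\epsilon)}V\le V(x)-\epsilon^2\qquad\text{for }d(x)=1,\ 0<\epsilon\le1/M.
\end{equation}
Uniformly for $d(x)=1$ we have, as $h\to0$,
\[
V(xh)=V(x)+(h_1V)(x)+\big(h_2V+\tfrac12h_1^2V\big)(x)+O(d(h)^3).
\]
If the condition fails at $x$, then $V(xh)\ge V(x)-C\,d(h)^3$, which contradicts \eqref{D'}. Suppose that it holds everywhere. By compactness it suffices to prove \eqref{D'} near each point $x_0$ of the unit sphere. This is clear if $\nabla V(x_0)\ne0$. Otherwise there are $h_1,h_2$ with $h_2V+\frac12h_1^2V\le-2$ near $x_0$. We take $h=\pm\epsilon h_1+\epsilon^2h_2$, with the sign that makes the first order term non-positive.
\end{proof}

\section{Homogeneous potentials and the exponent $2r-\alpha$}\label{s-hom}

\subsection{Gauges of class $\alpha$}

A \emph{gauge} is a Borel function $N$ on $G$ such that $N(\delta_tx)=tN(x)$ for $t>0$ and $c\,d\le N\le C\,d$. It is a \emph{homogeneous norm} if moreover $N(x^{-1})=N(x)$ and $N(xy)\le N(x)+N(y)$. We write $\mu_{N,p}$ for the probability measure proportional to $e^{-N^p}m$.

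\begin{defn}
Let $0\le\alpha\le2$. A gauge $N$ is \emph{of class $\alpha$} if there is $C$ such that for every $x$ with $d(x)=1$ one can find $\xi\in\g_1$ with
\[
|N(xh)-N(x)-\langle\xi,h_1\rangle|\le C\,d(h)^\alpha\qquad\text{for }0<d(h)\le1 .
\]
\end{defn}

Every gauge is of class $0$, every homogeneous norm is of class $1$, and every gauge which is smooth away from the origin is of class $2$.

\begin{thm}\label{main}
Let $G$ be a Carnot group of step $r\ge2$, and let $0\le\alpha\le2$ and $p\ge2$.
\begin{enumerate}
\item[(i)] If $p\ge2r-\alpha$, then $\mu_{N,p}$ satisfies the $p$--Talagrand inequality for every gauge $N$ of class $\alpha$.
\item[(ii)] If $p<2r-\alpha$, then there is a gauge $N$ of class $\alpha$ for which it does not. For $\alpha=1$ one can take $N$ to be a homogeneous norm. For $\alpha=2$ and the standard filiform group one can take $N$ smooth away from the origin.
\end{enumerate}
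\end{thm}

The proof of (i) enlarges a set by moving it along the orbits of the dilations. These orbits are only $1/r$--H\"older, so very short moves are expensive. We replace them by horizontal motion inside balls on which the potential is almost affine. The condition $p\ge2r-\alpha$ says exactly that the two kinds of moves together cover all scales.

\subsection{The inequality above the critical exponent}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Write $\mu=\mu_{N,p}$ and $V=N^p$, and notice that $p\ge r\ge\alpha$. The vectors $\xi$ in the definition of the class $\alpha$ are bounded, as one sees by taking a horizontal $h$ of length one. Hence $|N(xh)-N(x)|^2\le C\,d(h)^\alpha$ there. By Taylor's formula for $s\mapsto s^p$ and by homogeneity, for every $x\ne0$ there is $\xi\in\g_1$ such that for each fixed $L$
\begin{equation}\label{affine}
|V(xh)-V(x)-\langle\xi,h_1\rangle|\le C_L\,d(x)^{p-\alpha}d(h)^\alpha\qquad\text{for }d(h)\le L\,d(x).
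\end{equation}

We describe $x\ne0$ by $v=V(x)$ and by the point $\omega$ where its dilation orbit meets the unit sphere. The polar decomposition of $m$ gives
\[
d\mu=v^{k-1}e^{-v}\,dv\,d\varsigma(\omega),\qquad k=D/p,
\]
for a finite measure $\varsigma$. For $v>\kappa>0$ let $T_\kappa(v,\omega)=(v-\kappa,\omega)$. Since $(1-\kappa/v)^{1/p}\ge1-\kappa/v$, Theorem~\ref{local}~(i) shows that
\begin{equation}\label{step}
d(x,T_\kappa x)\le C\,v^{1/p-1/r}\kappa^{1/r}.
\end{equation}
We verify \eqref{G}.

\smallskip
\emph{Large $t$.} If $A$ contains a point where $V\le2t$, then for a suitable $C_0$ the set $A^{C_0t^{1/p}}$ contains a fixed ball of measure at least $1/2$. Otherwise $T_t(A)\subset A^{C_0t^{1/p}}$ by \eqref{step} and $p\ge r$, and $\mu(T_tA)\ge2^{-k}e^t\mu(A)$. This proves \eqref{G} for large $t$.

\smallskip
\emph{Small $t$.} Let $0<t\le1$ and $\ell=C_1t^{2/p}$, where $C_1\ge1$ is chosen below, and assume that $\mu(A^{2\ell})<1/2$. Put
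\[
f=\min\{1,(2-d(\cdot,A)/\ell)_+\},\qquad E=A^{2\ell}\setminus A .
\]
Then $|\nabla f|\le\ell^{-1}1_E$ almost everywhere. Since $f=1$ on $A$, \eqref{G} will follow from
\begin{equation}\label{goal}
\int f\,d\mu\le \frac Ct\,\mu(E).
\end{equation}
For integers $j\ge1$ let
\[
\pi_j=j^{k-1}e^{-j},\qquad F_j=\int\!\!\int_j^{j+1}f(v,\omega)\,dv\,d\varsigma(\omega),\qquad S_j=\{j-1\le V<j+1\}.
\]
The integral of $f$ over $\{j\le V<j+1\}$ is comparable to $\pi_jF_j$. Fix $j_0\ge3$ such that $\pi_{j+1}\le\pi_j/2$ for $j\ge j_0$. Summation by parts gives
\[
\frac12\sum_{j\ge j_0}\pi_jF_j\le\pi_{j_0}F_{j_0-1}+\sum_{j\ge j_0}\Delta_j,\qquad\text{where }\Delta_j=\pi_j(F_j-F_{j-1})_+ .
\]
Choose a ball $B_0\supset\{V<j_0\}$ with $\mu(B_0)\ge3/4$. On $B_0$ the measures $\mu$ and $m$ are comparable. Thus \eqref{centre} and \eqref{Jer} give $\int_{B_0}f\,d\mu\le C\mu(E)/\ell\le C\mu(E)/t$. To prove \eqref{goal} it remains to show that $\sum_{j\ge j_0}\Delta_j\le C\mu(E)/t$.

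Write $f(v,\omega)-f(v-1,\omega)$ as a sum of $n$ increments of length $1/n$. For every positive integer $n$ this gives
\begin{equation}\label{tele}
\Delta_j\le Cn\int_{S_j}(f-f\circ T_{1/n})_+\,d\mu .
\end{equation}
We choose $n$ separately for each $j$. If $\alpha>0$, set
\[
\kappa_j=j^{1-r/\alpha},\qquad w_j=j^{1/p-1/r}\kappa_j^{1/r}=j^{1/p-1/\alpha}.
\]
Both numbers are at most one, and the hypothesis $p\ge2r-\alpha$ is equivalent to
\begin{equation}\label{key}
w_j\le\kappa_j^{2/p}.
\end{equation}
If $\alpha=0$, set $\kappa_j=0$.

Consider first the indices with $\kappa_j\le t$. For these
\[
j^{1/p-1/r}\,t^{1/r}\le t^{2/p}.
\]
Indeed, for $\alpha=0$ this follows from $p\ge2r$. For $\alpha>0$ the ratio of the two sides is monotone in $t$, and it is at most one both at $t=1$ and, by \eqref{key}, at $t=\kappa_j$. Take $n=\lceil1/t\rceil$. By \eqref{step} we can fix $C_1$, independently of $j$ and $t$, so that $T_{1/n}$ moves the points of $S_j$ by at most $\ell$. Then $(f-f\circ T_{1/n})_+\le1_E$ on $S_j$, because $f=1$ on $A^\ell$ and $f=0$ outside $A^{2\ell}$. By \eqref{tele}, $\Delta_j\le C\mu(E\cap S_j)/t$, and these indices contribute at most $C\mu(E)/t$.

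Now consider the indices with $\kappa_j>t$, which occur only if $\alpha>0$. Take $n_j=\lceil1/\kappa_j\rceil$. Let $J_s$ be the set of such indices in $[2^s,2^{s+1})$, and put $w=w_{2^s}$. For $j\in J_s$ the number $w_j$ is comparable to $w$, so by \eqref{step} the map $T_{1/n_j}$ moves the points of $S_j$ by at most $C_2w$. Moreover, by \eqref{key} and $p\ge2$,
\begin{equation}\label{rate}
n_jw\le C\kappa_j^{2/p-1}\le Ct^{2/p-1}\le C\ell/t .
\end{equation}
Let $\{x_i\}$ be a maximal $w$--separated subset of $\bigcup_{j\in J_s}S_j$, and put $B_i=B(x_i,(C_2+1)w)$. The image of $\mu|_{S_j}$ under $T_{1/n_j}$ is at most $C\mu$ and is carried by $\{j-2\le V<j+1\}$. Hence for each $i$
\[
\sum_{j\in J_s}\int_{S_j\cap B(x_i,w)}|f-f\circ T_{1/n_j}|\,d\mu\le C\inf_{b\in\R}\int_{B_i}|f-b|\,d\mu\le Cw\int_{\Lambda B_i}|\nabla f|\,d\mu ,
\]
where $\Lambda B_i$ is the concentric ball with $\Lambda$ times the radius. The last inequality is Theorem~\ref{local}~(ii). It applies by \eqref{affine}, since $d(x_i)$ is comparable to $2^{s/p}$ and thus $d(x_i)^{p-\alpha}w^\alpha\le C$. Together with \eqref{tele} and \eqref{rate} we obtain
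\[
\sum_{j\in J_s}\Delta_j\le\frac Ct\sum_i\mu(E\cap\Lambda B_i).
\]
For fixed $s$ the balls $\Lambda B_i$ have bounded overlap. Their radii are bounded and $d(x_i)$ is comparable to $2^{s/p}$, so a given point lies in such balls for a bounded number of values of $s$. These indices therefore also contribute at most $C\mu(E)/t$. This proves \eqref{goal}, and Theorem~\ref{growth}~(i) completes the proof.
\end{proof}

\subsection{Counterexamples below the critical exponent}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We may assume that $\alpha>0$, because $p<2r$ implies $p<2r-\alpha'$ for a small $\alpha'>0$. We construct a gauge with a narrow valley along a ray of the top layer. More precisely, we find a coordinate function $\zeta$ of degree $r$, a Lipschitz function $\rho\ge0$ which is homogeneous of degree one, a gauge $N$ of class $\alpha$ and a point $x_0$ such that
\begin{equation}\label{valley}
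|\nabla\zeta|\le C\rho^{r-1},\qquad N^\alpha\ge|\zeta|^{\alpha/r}+\rho^\alpha,\qquad N(x_0)=\zeta(x_0)=1 .
\end{equation}

Let $x_0$ be a unit vector in $\g_r$ and $\zeta(x)=\langle x_r,x_0\rangle$. With $n=2\cdot r!$ put
\begin{equation}\label{standard}
\|x\|=\Big(\sum_{j\le r}|x_j|^{n/j}\Big)^{1/n},\qquad\rho(x)=\Big(\sum_{j<r}|x_j|^{n/j}\Big)^{1/n},\qquad N=\big(\|\cdot\|^\alpha+\rho^\alpha\big)^{1/\alpha}.
\end{equation}
The horizontal derivatives of $\zeta$ are homogeneous polynomials of degree $r-1$. They do not involve $x_r$, so \eqref{valley} holds. The function $\rho$ is a smooth gauge on the quotient of $G$ by its top layer. Hence $\rho$ is Lipschitz, $\rho^\alpha$ is $\alpha$--H\"older if $\alpha\le1$, and $\nabla\rho^\alpha$ is $(\alpha-1)$--H\"older if $\alpha>1$. Thus $N$ is of class $\alpha$.

For $\alpha=1$ we can instead rescale the Euclidean norms on the higher layers so that $\|x\|=\max_j|x_j|^{1/j}$ is a homogeneous norm; see \cite[Theorem 5.1]{FSSC}. Then $\rho(x)=\max_{j<r}|x_j|^{1/j}$ is its quotient norm, and $N=\|\cdot\|+\rho$ is a homogeneous norm satisfying \eqref{valley}. The standard filiform group has graded coordinates $(x,y_1,\dots,y_r)$ in which the horizontal fields are $\partial_x$ and $\sum_j\frac{x^{j-1}}{(j-1)!}\partial_{y_j}$. There \eqref{valley} holds with $\alpha=2$, $\zeta=y_r$, $\rho=|x|$ and the smooth gauge given by $N^2=(x^n+\sum_jy_j^{n/j})^{2/n}+x^2$.

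Suppose now that \eqref{valley} holds and that $\mu=\mu_{N,p}$ satisfies \eqref{T}. Write a point with $\zeta>0$ as $\delta_{s^{1/p}}\omega$, where $s=\zeta^{p/r}$ and $\omega$ lies in the hyperplane $H=\{\zeta=1\}$. In these variables
\[
d\mu=c\,s^{k-1}e^{-s}e^{-s\Psi(\omega)}\,ds\,d\omega,\qquad k=D/p,\qquad\Psi=N^p-1\ge\rho^\alpha\ \text{ on }H.
\]
The function $Z(s)=\int_He^{-s\Psi}d\omega$ is finite and decreasing. Since $\Psi$ vanishes at $x_0$ and is locally H\"older continuous, $Z$ decays at most polynomially. Hence there are a constant $C$ and a sequence of numbers $u\to\infty$ with $Z(u/2)\le CZ(2u)$. For such $u\ge3$ put
\[
U=\{u\le s\le u+3\},\qquad U'=\{u+1\le s\le u+2\},\qquad w=u^{1/p-1/\alpha}\le1,\qquad a=\rho/w .
\]
On $U$ we have $a^\alpha\le2u\Psi(\omega)$. Therefore, for every fixed $\beta\ge0$,
\begin{equation}\label{moments}
\int_U(1+a)^\beta\,d\mu\le C_\beta\,u^{k-1}e^{-u}Z(u/2)\le C_\beta'\,\mu(U').
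\end{equation}

Let $g$ be the continuous piecewise linear function of $s$ which equals one on $U'$ and vanishes outside $U$. As a function of $\zeta$ it has Lipschitz constant at most $Cb$, where $b=u^{1-r/p}$. We integrate the first inequality in \eqref{valley} along a geodesic and use that $\rho$ is Lipschitz. This gives
\begin{equation}\label{osc}
|g(x)-g(y)|\le C_3\,b\,\big(\ell\rho(x)^{r-1}+\ell^r\big),\qquad\ell=d(x,y).
\end{equation}
Let $f=\epsilon g$ with $0<\epsilon\le1$. Then $f-Qf$ vanishes outside $U$, and $\mu(U)\to0$. For large $u$, Theorem~\ref{growth}~(iii) gives
\begin{equation}\label{contr}
\epsilon^2\mu(U')\le C\int_U(f-Qf)\,d\mu .
\end{equation}

If $p<r$, take $\epsilon=1$. Only distances $\ell\le2$ matter in the definition of $Qf$, so \eqref{osc} gives $f-Qf\le Cb(1+a)^{r-1}$. By \eqref{moments} and \eqref{contr} we get $1\le Cb$. This is impossible, since $b\to0$.

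If $p\ge r$, take $\epsilon=c_1u^{(r-p)/\alpha}$, where $c_1=\min\{1,1/(2pC_3)\}$. Then $\epsilon b=c_1w^{p-r}$. Substituting $\ell=w\tau$ in \eqref{osc} and using $\tau^r\le1+\tau^p$, we obtain
\[
f-Qf\le w^p\sup_{\tau\ge0}\Big[\frac{\tau a^{r-1}+\tau^r}{2p}-\frac{\tau^p}p\Big]\le Cw^p(1+a)^{q(r-1)} .
\]
Now \eqref{moments} and \eqref{contr} give $\epsilon^2\le Cw^p$. But $\epsilon^2/w^p=c_1^2\,u^{(2r-\alpha-p)/\alpha}\to\infty$, a contradiction.
\end{proof}

\section{Proofs of the auxiliary theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{growth} (i)]
After decreasing $c_0$, \eqref{G} holds for all $t>0$. After increasing $C_0$ and rescaling $t$ we may then assume that $c_0=1$. Let $\lambda$ be the measure $\frac12e^{-|s|}ds$ on $\R$ and $F$ its distribution function. Put $\ell=C_0\sigma(t)$. We claim that
\begin{equation}\label{shift}
\mu(A)\ge F(a)\quad\Longrightarrow\quad\mu(A^{3\ell})\ge F(a+t).
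\end{equation}
For $a+t\le0$ this is \eqref{G}. Let $a\ge0$, and suppose that $B=X\setminus A^{2\ell}$ is not empty. The open set $\{0<d(\cdot,A)<\ell\}$ is non-empty and misses both $A$ and $B^\ell$. Thus $\mu(B^\ell)<1-\mu(A)\le1/2$, and \eqref{G} gives $\mu(B)\le e^{-t}(1-F(a))$. In other words, $\mu(A^{2\ell})\ge F(a+t)$. Finally, if $a<0<a+t$, then $\mu(A^\ell)\ge F(0)$ by \eqref{G}, and the previous case gives $\mu(A^{3\ell})\ge F(t)$. This proves \eqref{shift}.

Let $\theta(t)=\frac1{36}\min\{t^2,|t|\}$. By Maurey's theorem \cite{Mau}, every bounded measurable $g$ on $\R$ satisfies
\[
\int e^{\tilde g}d\lambda\int e^{-g}d\lambda\le1,\qquad\text{where }\tilde g(b)=\inf_a[g(a)+\theta(b-a)].
\]
Put $K=p/(36(3C_0)^p)$. Given a bounded continuous $f$, let $g(a)$ be the quantile of order $F(a)$ of $Kf$ under $\mu$. Then $g$ is non-decreasing and has the same law under $\lambda$ as $Kf$ under $\mu$. The set $A=\{Kf\le g(a)\}$ has measure at least $F(a)$, and $KQf\le g(a)+\theta(t)$ on $A^{3\ell}$. By \eqref{shift},
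\[
\mu\big(KQf\le g(a)+\theta(b-a)\big)\ge F(b)\qquad\text{for }a\le b.
\]
The infimum defining $\tilde g(b)$ can be restricted to $a\le b$. Hence the quantile of order $F(b)$ of $KQf$ is at most $\tilde g(b)$. By Maurey's and Jensen's inequalities,
\[
\int e^{KQf}d\mu\le\int e^{\tilde g}d\lambda\le\Big(\int e^{-Kf}d\mu\Big)^{-1}\le e^{K\int f\,d\mu},
\]
which is \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth} (ii)]
We may assume that $\mu(A)>0$ and $\epsilon:=2\mu(A^\ell)<1$. Let $\nu=(1-\epsilon)\mu+\epsilon\mu(\cdot\mid A)$, so that $\epsilon\le\nu(A)\le3\epsilon/2$. Every coupling of $\nu$ and $\mu$ moves a mass of at least $\epsilon/2$ from $A$ to the complement of $A^\ell$. The density $d\nu/d\mu$ is at most $3\mu(A^\ell)/\mu(A)$ on $A$ and at most one elsewhere. Thus \eqref{T} gives
\[
\frac{K\epsilon\,\ell^p}{2p}\le\frac{3\epsilon}2\log\frac{3\mu(A^\ell)}{\mu(A)} .\qedhere
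\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth} (iii)]
We have $0\le Qf\le f\le1$. Expanding both sides of \eqref{dual} to second order gives
\[
\frac{K^2}2\int(Qf)^2d\mu\le K\int(f-Qf)\,d\mu+C\Big(\int f\,d\mu\Big)^2 .
\]
It remains to use $f^2\le(Qf)^2+2(f-Qf)$ and $(\int f\,d\mu)^2\le\eta\int f^2d\mu$, and to choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} (i)]
By homogeneity let $d(x)=1$. The point $x^{-1}\delta_\lambda x$ depends polynomially on $(x,\lambda)$ and equals $0$ for $\lambda=1$. Its Euclidean norm is therefore at most $C(1-\lambda)$, and its distance from the origin is at most $C(1-\lambda)^{1/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} (ii)]
After a translation and a dilation, $x=0$ and $w=1$. Write $\xi=-|\xi|Y$ with a unit vector $Y\in\g_1$. At the cost of the factor $e^{2a}$ we may replace $e^{-V}$ by $W(h)=e^{|\xi|\langle Y,h_1\rangle}$. Let $B=B(0,1)$ and $\Phi_t(h)=h\exp(tY)$. This flow preserves $m$, its trajectories are horizontal with unit speed, and $W$ is non-decreasing along them. For $h\in B$ and $T\ge1$ we have
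\[
d\big(\exp(TY),\Phi_Th\big)=T\,d\big(\exp(-Y)\,\delta_{1/T}(h)\exp(Y)\big)\le CT^{1-1/r},
\]
because the point in the middle expression has Euclidean norm at most $C/T$. Fix $T\ge2$, depending only on $G$, such that $\Phi_T(B)\subset B':=B(\exp(TY),T/2)$. On $B'$ we have $\langle Y,h_1\rangle\ge T/2\ge1$, so $\sup_BW\le e^{|\xi|}\le\inf_{B'}W$. Let $b$ attain the infimum in \eqref{Jer} for $B'$. Then
\begin{align*}
\int_B|f-b|\,W\,dm&\le\int_0^T\!\!\int_B|\nabla f|(\Phi_th)\,W(\Phi_th)\,dm(h)\,dt+e^{|\xi|}\int_{B'}|f-b|\,dm\\
&\le CT\int_{B(0,2T)}|\nabla f|\,W\,dm .
\end{align*}
This is the assertion with $\Lambda=2T$.
\end{proof}

\section{Applications, remarks and open questions}

On the Heisenberg group, with coordinates $(x,z)\in\R^{2n}\times\R$, consider the squared Kor\'anyi norm
\[
V(x,z)=\big(|x|^4+16z^2\big)^{1/2}.
\]
This function is convex in the Euclidean sense and has bounded horizontal Hessian. The measure proportional to $e^{-V}m$ satisfies the $2$--Talagrand inequality by Theorem~\ref{main}. It does not satisfy the logarithmic Sobolev inequality, since $\nabla V$ vanishes on the centre. Hence displacement convexity in the converse implication of \cite{BEHM} cannot be replaced by convexity and regularity of the potential.

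The Gaussian density $e^{-\|x\|^2}$ built from the smooth gauge $\|\cdot\|$ in \eqref{standard} detects the step. In step one it satisfies both inequalities, and in step two only the Talagrand inequality. In step $r\ge3$ it satisfies neither, by Corollary~\ref{jets}: at a point $x\ne0$ of the top layer we have $\|xh\|=\|x\|+O(d(h)^3)$.

The Talagrand inequality tensorizes, and so implies dimension-free concentration; see \cite{Go1}. For every gauge $N$ of class $\alpha$ and every $p\ge2r-\alpha$ we thus obtain constants $c,C$, independent of $n$, such that
\[
\mu_{N,p}^{\otimes n}\Big\{x:\ \inf_{y\in A}\sum_{i=1}^nd(x^i,y^i)^p>t\Big\}\le Ce^{-ct}\qquad\text{whenever }\mu_{N,p}^{\otimes n}(A)\ge\tfrac12 .
\]
This can happen in the absence of a spectral gap. For the homogeneous norm constructed in the proof of Theorem~\ref{main}~(ii), the functions $g$ used there satisfy $\int|\nabla g|^2d\mu\le C(bw^{r-1})^2\int g^2d\mu$ for every $p\ge2$, and $bw^{r-1}=u^{2-r-1/p}\to0$.

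Theorem~\ref{balls} is not restricted to groups. By Rajala's theorem \cite{Ra}, the inequality \eqref{LP} follows from the curvature condition $CD(K,\infty)$ for any $K\in\R$. On a doubling geodesic space with an arbitrary lower curvature bound, the Talagrand inequality is therefore equivalent to \eqref{B}.

Our results do not characterize completely arbitrary measures, and our constants depend on the group. Theorem~\ref{main} gives the critical exponent of each class of gauges, while Corollary~\ref{jets} treats an individual smooth gauge only for $p=2$. We do not know the corresponding criterion for $2<p<2r-2$. Nor do we know the critical exponent for $C^\infty$ gauges on a general group; it is at most $2r-2$, and it may depend on more than the step.

\end{document}
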